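\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\V}{\mathcal V}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ol}{\overline}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Enriched curves and their charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abreu and Pacini built a moduli space of tropical enriched curves. They used it to identify the fibers of Main\`o's compactified space of enriched curves with explicit toric subvarieties of products of projective spaces. We give short, self-contained proofs of their three main theorems, and we obtain their equations in the scheme-theoretic sense.
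\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the space of enriched curves and its tropical analogue. When smooth curves degenerate to a reducible nodal curve, the limits of their linear series may depend on the direction of the degeneration. Main\`o \cite{maino} recorded the necessary part of this direction in what she called an enriched structure. Her space of enriched stable curves of genus $g\geq2$ is open in an iterated blowup $\ol\E_g$ of the moduli space $\ol\M_g$ of stable curves.

Abreu and Pacini \cite{AP} found the combinatorics governing this blowup. They defined an enriched structure on a graph $\Gamma$ to be a certain kind of preorder on its edges. These preorders divide the space of edge lengths into the cones of a fan $\Sigma_\Gamma$, and hence refine the moduli space $M_g^{trop}$ of tropical curves constructed in \cite{BMV}. Our purpose is to give simpler proofs of the three main results \cite[Theorems 1.1--1.3]{AP}. The first is proved in Theorem \ref{thm:trop}.

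\begin{Thm}\label{thm:A}
Enriched tropical curves of genus $g$ are parametrized by a stacky fan $E_g^{trop}$, with one cell for each isomorphism class of underlying weighted graph and preorder. Forgetting the preorder is a bijective map of stacky fans $E_g^{trop}\to M_g^{trop}$ of degree one.
\end{Thm}

We use Chan's corrected definition of stacky fan \cite{Chan}. The gluing condition checked in \cite{AP} also follows, see Remark \ref{rem:BMV}.

Let $Y$ be a stable curve whose dual graph $\Gamma$ has set of edges $E$. The toric variety of $\Sigma_\Gamma$ maps to $\bA^E$, and its fiber over the origin is a toric variety $\E_Y$. The second result is proved in Theorem \ref{thm:blowup} and Corollary \ref{cor:fiber}.

\begin{Thm}\label{thm:B}
Assume that $\Aut(Y)$ is trivial. Then the fiber of $\ol\E_g\to\ol\M_g$ over $[Y]$ is isomorphic to $\E_Y$.
\end{Thm}

The third result is proved in Theorem \ref{thm:equations} and Corollary \ref{cor:image}.

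\begin{Thm}\label{thm:C}
Assume that $E\neq\emptyset$, and let $B$ range over the bonds of $\Gamma$. The coordinate projections define a rational map
\[
\bP(\bC^E)\dashrightarrow\prod_B\bP(\bC^B),
\]
and the closure of its image is isomorphic to $\E_Y$. This closure is cut out, as a scheme, by the quadrics \eqref{eq:quadric} and the cubics \eqref{eq:cubic}. For biconnected $\Gamma$, the map is birational onto it.
\end{Thm}

The proofs in \cite{AP} go through some ten inductions on graphs, a factorization of specializations into simple ones, a sequence of star subdivisions, and the computation of a lattice of relations. We replace these with three short arguments.
\begin{enumerate}
\item The fan, with all its faces, comes from one observation: in an enriched graph, the edge set of every biconnected contraction has a least element.
\item One step in the construction of a generic enriched structure is the choice of an edge in a biconnected component. This is also the choice of a standard chart in one of Main\`o's blowups, so the two constructions give the same charts.
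\item At any solution of the equations, the ratios of homogeneous coordinates multiply as expected (Lemma \ref{lem:chain}). This inverts the embedding on each chart. The lattice computation in \cite{AP} describes the image inside the torus, whereas this argument also covers the boundary and the scheme structure.
\end{enumerate}

Several works are close to ours. Biesel and Holmes \cite{BH} constructed a fine moduli stack of enriched structures, compared it with Main\`o's construction, and compactified it using data indexed by the sides of bonds. Spelier \cite{Spelier} gave a smooth logarithmic compactification by asking that every bond have a shortest edge, and his condition is the nearest relative of (1). In the language of \cite{FS} and \cite{Postnikov}, our relevant sets form a building set, enriched structures are its forests, and $\Sigma_\Gamma$ is its nested fan. So the fan in (1) is an instance of a known construction; see also \cite[Theorem 27]{Pilaud} on recovering a nested fan from part of a building set. Charts indexed by forests go back to De Concini and Procesi \cite{DP}, and Brown \cite[Section 5]{Brown} computes iterated blowups of coordinate subspaces in charts, as we do in (2). For a circular graph, the equations are those of Batyrev and Blume \cite{BB}. We have not found the argument in (3) for general graphs in the literature. No result of these papers or of \cite{AP} is used in our proofs.

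Section \ref{sec:prelim} fixes notation and states the standard facts that we assume. Section \ref{sec:graphs} constructs the fan. Theorem \ref{thm:A} is proved in Section \ref{sec:moduli}, and Theorems \ref{thm:B} and \ref{thm:C} in Section \ref{sec:variety}. Section \ref{sec:final} comments on the scope of the arguments.

\section{Preliminaries}\label{sec:prelim}

\subsection{Preorders}
We write $\ls_p$ for the relation of a preorder $p$, and $e\sim_pf$ when both $e\ls_pf$ and $f\ls_pe$. We write $e<_pf$ when only the first of these holds. A \emph{least element} of a subset $D$ is an $e\in D$ with $e\ls_pf$ for all $f\in D$.

\subsection{Graphs}
Throughout, $\Gamma$ is a finite connected graph with set of edges $E$. Loops and multiple edges are allowed. For $A\subset E$, let $\Gamma_A$ be the result of contracting all edges \emph{outside} $A$, so that $\Gamma_A$ has set of edges $A$. A set of vertices is \emph{connected} if it is nonempty and induces a connected subgraph. A \emph{bond} is the set $E(V,V^c)$ of edges between two complementary connected sets of vertices. The biconnected components of $\Gamma$ partition $E$, each loop and each bridge being a component by itself.

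We assume two textbook facts, see \cite[Section 3.1]{Diestel} and \cite[Chapters 3 and 4]{Oxley}.
\begin{enumerate}[label=(G\arabic*)]
\item The bonds of $\Gamma_A$ are the bonds of $\Gamma$ contained in $A$.
\item Two distinct edges are in the same biconnected component if and only if they lie on a common cycle, and if and only if they lie in a common bond.
\end{enumerate}

Call a nonempty set $D\subset E$ \emph{relevant} if $\Gamma_D$ is biconnected. By (G1) and (G2), this means that any two distinct edges of $D$ lie in a bond contained in $D$. In particular, bonds are relevant. The \emph{blocks} of $A\subset E$ are the edge sets of the biconnected components of $\Gamma_A$. By (G1) and (G2) again, each relevant subset of $A$ lies in a block. Applying this to bonds shows that blocks are relevant. Thus:
\begin{enumerate}[label=(G\arabic*),start=3]
\item The blocks of $A$ partition $A$, and they are its maximal relevant subsets.
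\end{enumerate}
In particular, the union of two relevant sets that meet is relevant.

A \emph{triangle} is a triple of bonds $B_i=E(V_i,V_i^c)$, where $V_1,V_2,V_3$ is a partition of the vertices into connected sets, any two of which are joined by an edge. This is the relation written $B_1+B_2=B_3$ in \cite{AP}. Note that $B_3\subset B_1\cup B_2$.

\begin{Lem}\label{lem:triangle}
Let $B$ and $C$ be bonds, and let $f\in B\cap C$ and $e\in C\setminus B$. Then there is a triangle $(B_1,B_2,B)$ of bonds contained in $B\cup C$, with $e\in B_1\cap B_2$ and $f\in B_1$.
\end{Lem}
\begin{proof}
The set $B\cup C$ is relevant, and a triangle of $\Gamma_{B\cup C}$ is a triangle of $\Gamma$. So we may assume that $E=B\cup C$ and that $\Gamma$ is biconnected. Write $B=E(V,V^c)$, with both ends of $e$ in $V$. A cycle through $e$ and $f$ leaves $V$. Hence it contains a path through $e$ which lies in $V$ and whose two ends are adjacent to $V^c$. Extend this path to a spanning tree of the subgraph induced by $V$, and delete $e$. The vertex sets $V_1,V_2$ of the two resulting trees are joined by $e$, and each contains an end of the path. Therefore $V_1,V_2,V^c$ define a triangle. We choose the numbering so that $f$ has an end in $V_1$.
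\end{proof}

\subsection{The Main\`o blowup}\label{sub:maino}
We work over $\bC$, and follow \cite{CLS} for toric varieties. Let $\R_k\subset\ol\M_g$ be the reduced, locally closed locus of curves with exactly $k$ nodes and biconnected dual graph. The space $\ol\E_g$ is obtained from $\ol\M_g$ by blowing up the closure of the preimage of $\R_k$, successively for $k=3g-3,\dots,1$. The same recipe defines the \emph{Main\`o blowup} of a versal deformation space.

Let $Y$ be a stable curve with dual graph $\Gamma$. We assume the usual description of its deformations, see \cite[Section 1]{DM} and \cite[Chapter XI]{ACG}. There are an \'etale neighborhood $(\V_Y,0)$ of $Y$ in the moduli stack and a smooth morphism
\[
t\colon\V_Y\to\bA^E=\Spec\bC[t_e\mid e\in E],\qquad t(0)=0,
\]
such that the curve over $v$ has dual graph $\Gamma_A$, where $A=\{e\mid t_e(v)=0\}$. If $\Aut(Y)$ is trivial, then $\V_Y\to\ol\M_g$ is \'etale at $0$.

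Let $O_D\subset\bA^E$ be the locus where the vanishing coordinates are exactly those indexed by $D$. Then the preimage of $\R_k$ in $\V_Y$ is the preimage of
\[
R_k:=\bigcup_{D\text{ relevant},\ |D|=k}O_D.
\]
Put $n:=|E|$ and $W_n:=\bA^E$, and let $W_{k-1}\to W_k$ be the blowup of the closure of the preimage of $R_k$. Closures, reduced structures and blowups commute with smooth base change. Hence the Main\`o blowup of $\V_Y$ is $\V_Y\times_{\bA^E}W_0$.

\subsection{Stacky fans and tropical curves}
Consider finitely many rational polyhedral cones $K_j$, each open in a space $\bR^{m_j}$ and preserved by a finite group $G_j$ acting through $GL_{m_j}(\bZ)$. Following \cite[Definition 3.2]{Chan}, a topological space $\mathcal K$ with continuous maps $\alpha_j\colon\ol K_j/G_j\to\mathcal K$ is a \emph{stacky fan} if the following conditions hold.
\begin{enumerate}[label=(S\arabic*)]
\item Each $\alpha_j$ maps $K_j/G_j$ homeomorphically onto its image, and these images, called \emph{cells}, partition $\mathcal K$.
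\item Each face of each $\ol K_j$ is identified with some $\ol K_i$ by a linear isomorphism which matches the lattices and commutes with the maps to $\mathcal K$.
\end{enumerate}
Chan also asks that the images of any two $\alpha_j$ meet in the union of the cells which come from faces of both. This follows from (S1) and (S2), since each image is the union of the cells coming from its faces.

A \emph{map of stacky fans} is a continuous map which sends each cell into a cell, and is induced there by an integral linear map $L$ of the cones. It has \emph{degree one} if every point in a cell of top dimension has a single preimage, at which $L$ is primitive. Here primitive means that only lattice points are sent to lattice points.

A \emph{weighted graph} $(\Gamma,w)$ has a weight $w(v)\in\bZ_{\geq0}$ at each vertex, and its genus is $b_1(\Gamma)+\sum_vw(v)$. It is \emph{stable} if $2w(v)-2+\operatorname{val}(v)>0$ for all $v$. A vertex of $\Gamma_A$ is weighted by the genus of the subgraph contracted to it; this preserves genus and stability. A \emph{tropical curve} is a stable weighted graph with lengths $l\in\bR^E_{>0}$. A point $l\in\bR^E_{\geq0}$ with support $A$ represents a tropical curve with graph $\Gamma_A$.

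The space $M_g^{trop}$ is the quotient of $\coprod_{(\Gamma,w)}\bR_{\geq0}^{E(\Gamma)}$ which identifies points representing isomorphic curves. The union is over the finitely many isomorphism classes of stable weighted graphs of genus $g$. It is a stacky fan with cells $\bR_{>0}^{E(\Gamma)}/\Aut(\Gamma,w)$, see \cite{BMV} and \cite[Theorem 3.4]{Chan}.

\section{Enriched graphs}\label{sec:graphs}

In this section we recall what an enriched graph is, and construct the fan on which the next two sections rest.

\subsection{Definition and first properties}
The following is the recursion of \cite[Definition 3.1]{AP}, written as a procedure.

\begin{Def}\label{def:enriched}
Start with $A=E$, and repeat this step until $A$ is empty:
\begin{quote}
take a block $D$ of $A$, select a nonempty subset $S\subset D$, set $D_e:=D$ for each $e\in S$, and replace $A$ with $A\setminus S$.
\end{quote}
Declare that $e\ls_pf$ if and only if $f\in D_e$. A relation $p$ obtained in this way is an \emph{enriched structure} on $\Gamma$. It is \emph{generic} if each selected set is a single edge.
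\end{Def}

By (G3), a step does not affect the other blocks of $A$, so the order in which blocks are treated does not matter. Also by (G3), a later block which meets $D$ is contained in $D$. Hence $p$ is a preorder, and its equivalence classes are the selected sets.

\begin{Exa}
In a circular graph every nonempty set of edges is relevant, so the generic enriched structures are the total orders. In a loopless graph with two vertices, only $E$ and the single edges are relevant, so an enriched structure is determined by the first selected set.
\end{Exa}

\begin{Lem}\label{lem:least}
Let $p$ be an enriched structure. Then every relevant set has a least element, and any two edges below a given edge are comparable.
\end{Lem}
\begin{proof}
Let $D$ be relevant, and consider the first step at which an edge $e\in D$ is selected. At that step $D\subset A$, so $D\subset D_e$ by (G3). Thus $e$ is least in $D$.

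Suppose that $e,e'\ls_pf$, with $e$ selected no later than $e'$. The block $D_{e'}$ meets $D_e$, so it is contained in $D_e$. Thus $e\ls_pe'$.
\end{proof}

So the classes of $p$ form a rooted forest, with one root for each block of $E$. For an edge $f$ which is not minimal, we let $f^-$ be an edge in the class immediately below that of $f$.

\subsection{The fan of a graph}
For an enriched structure $p$, let $K(\Gamma,p)$ be the set of $l\in\bR^E_{>0}$ such that $l_e=l_f$ for $e\sim_pf$ and $l_e<l_f$ for $e<_pf$. Let $V_p\subset\bR^E$ be the space of functions which are constant on classes, with lattice $V_p\cap\bZ^E$. To the class of $f$ attach the linear form
\begin{equation}\label{eq:forms}
l_f\quad\text{if $f$ is minimal},\qquad l_f-l_{f^-}\quad\text{otherwise}.
\end{equation}
We recover $l_f$ by adding these forms along the path from the root to $f$. So they are integral coordinates on $V_p$, in which $K(\Gamma,p)$ is the positive orthant. The closure $\ol K(\Gamma,p)$ is therefore a smooth cone, and it is given in $\bR^E$ by
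\begin{equation}\label{eq:closure}
0\leq l_e\leq l_f\qquad\text{for }e\ls_pf.
\end{equation}

If $q$ is an enriched structure on $\Gamma_A$, we view $K(\Gamma_A,q)$ in $\bR^E$ by extending by zero. As in \cite{AP}, we say that $(\Gamma,p)$ \emph{specializes} to $(\Gamma_A,q)$ if, whenever $e\in A$ and $e\ls_pf$, we have $f\in A$ and $e\ls_qf$.

\begin{Prop}\label{prop:fan}
The following properties hold.
\begin{enumerate}[label=(\roman*)]
\item The cones $K(\Gamma_A,q)$, for all $A\subset E$ and all $q$, partition $\bR^E_{\geq0}$.
\item The relative interiors of the faces of $\ol K(\Gamma,p)$ are the cones $K(\Gamma_A,q)$ such that $(\Gamma,p)$ specializes to $(\Gamma_A,q)$.
\end{enumerate}
\end{Prop}
\begin{proof}
A point $l$ lies in $K(\Gamma_A,q)$ if and only if $A$ is its support and, at every step of the construction of $q$, the set $S$ consists of the shortest edges of $D$. This rule produces exactly one pair $(A,q)$, which proves (i).

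Let $\tau$ be the relative interior of a face of $\ol K(\Gamma,p)$. It is obtained by prescribing which of the inequalities \eqref{eq:closure} are equalities and which are strict. So the support of $l\in\tau$ does not depend on $l$. Neither does the set of shortest edges of a relevant set $D$, because it equals $\{f\in D\mid l_f=l_e\}$ for a $p$-least element $e$ of $D$. By the rule above, $\tau$ lies in a single cone $K(\Gamma_A,q)$.

Fix $l\in\tau$ and $e\in A$. By \eqref{eq:closure}, the relevant set $D_e=\{f\mid e\ls_pf\}$ is contained in $A$. So it has a $q$-least element $h$. Then $l_h\leq l_e\leq l_h$, whence $h\sim_qe$ and $e$ is $q$-least in $D_e$. Thus $(\Gamma,p)$ specializes to $(\Gamma_A,q)$.

Conversely, for any specialization $(\Gamma_A,q)$, all points of $K(\Gamma_A,q)$ satisfy \eqref{eq:closure} with the same cases of equality. Indeed, $l_e=0$ exactly when $e\notin A$, and for $e\ls_pf$ we have $l_e=l_f$ exactly when $f\notin A$ or $e\sim_qf$. So $K(\Gamma_A,q)$ lies in the relative interior of a single face. Together with (i), the two inclusions prove (ii).
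\end{proof}

Apply the proposition to every $\Gamma_A$. We see that the cones $\ol K(\Gamma_A,q)$ have disjoint relative interiors and that their collection is closed under taking faces. Hence they form a smooth fan $\Sigma_\Gamma$. Its support is $\bR^E_{\geq0}$, so its maximal cones are those of full dimension, namely the $\ol K(\Gamma,p)$ with $p$ generic.

\section{The moduli space of enriched tropical curves}\label{sec:moduli}

In this section we divide the fans $\Sigma_\Gamma$ by isomorphisms and prove Theorem \ref{thm:A}.

An \emph{enriched tropical curve} is a tropical curve $(\Gamma,w,l)$ with an enriched structure $p$ such that $l\in K(\Gamma,p)$. Isomorphisms are required to preserve $p$. By Proposition \ref{prop:fan}, a point of $\ol K(\Gamma,p)$ lies in a unique cone $K(\Gamma_A,q)$, so it represents an enriched tropical curve with graph $\Gamma_A$. The space $E_g^{trop}$ is the quotient of
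\[
\coprod_{(\Gamma,w)}\ \coprod_p\ \ol K(\Gamma,p)
\]
which identifies points representing isomorphic enriched tropical curves, where $(\Gamma,w)$ ranges as in the definition of $M_g^{trop}$. By Proposition \ref{prop:fan}(ii), this amounts to gluing along isomorphisms and specializations, as in \cite{AP}.

\begin{Thm}\label{thm:trop}
The space $E_g^{trop}$ is a stacky fan, with one cell $K(\Gamma,p)/\Aut(\Gamma,p,w)$ for each isomorphism class of triples $(\Gamma,p,w)$. Its points are the isomorphism classes of enriched tropical curves of genus $g$. The forgetful map $\beta\colon E_g^{trop}\to M_g^{trop}$ is a homeomorphism, and a map of stacky fans of degree one.
\end{Thm}
\begin{proof}
By construction the points are as stated, and the proposed cells partition them. By Proposition \ref{prop:fan}(i), a tropical curve has exactly one enriched structure, which is therefore preserved by all isomorphisms. So $\beta$ is bijective. The cones $\ol K(\Gamma,p)$ form a finite closed cover of $\bR^E_{\geq0}$, so $\coprod_p\ol K(\Gamma,p)\to\bR^E_{\geq0}$ is a quotient map. Hence $\beta$ is a homeomorphism.

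Put $K=K(\Gamma,p)$ and $G=\Aut(\Gamma,w)$. The stabilizer of $K$ in $G$ is $H=\Aut(\Gamma,p,w)$. The distinct translates of $K$ are relative interiors of cones of $\Sigma_\Gamma$ of equal dimension, so none meets the closure of another. Thus $K$ is open in their union $GK$, and the continuous bijection $K/H\to GK/G$ is open. Since $GK/G$ is a subspace of the cell $\bR^E_{>0}/G$ of $M_g^{trop}$, this proves (S1).

Condition (S2) is Proposition \ref{prop:fan}(ii), the identifications being the coordinate inclusions $\bR^A\subset\bR^E$. Finally, on each cell the bijection $\beta$ is induced by the inclusion $V_p\subset\bR^E$, which is integral and primitive.
\end{proof}

\begin{Rem}\label{rem:BMV}
In place of (S2), the definition in \cite{BMV} and \cite{AP} asks that the gluing of any two closed cells be induced by a single integral linear map $L$. What is checked in \cite{AP} is that the sum, over the common faces, of the projection onto the face followed by its inclusion sends the first closed cone into the second. This is immediate here, since in the coordinates \eqref{eq:forms} all cones are orthants.

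Chan pointed out that the condition is too restrictive if $L$ must commute with the maps to $\mathcal K$ over the whole intersection. In that sense it fails for both $M_3^{trop}$ and $E_3^{trop}$. Indeed, take the graphs of genus $3$ with one vertex and with three and two loops. The map $L\colon\bR^3\to\bR^2$ would send each basis vector to a basis vector, and each sum of two distinct basis vectors to $(1,1)$, which is impossible.
\end{Rem}

\section{The toric variety of a stable curve}\label{sec:variety}

In this section we prove Theorems \ref{thm:B} and \ref{thm:C} by comparing charts. Let $Y$ be a stable curve with dual graph $\Gamma$, and let $X_\Gamma\to\bA^E$ be the toric variety of $\Sigma_\Gamma$. By \eqref{eq:forms}, it is covered by the affine spaces $U_p=\Spec\bC[y_f\mid f\in E]$, for $p$ generic, where
\begin{equation}\label{eq:chart}
y_f=\begin{cases}t_f&\text{if $f$ is minimal,}\\ t_f/t_{f^-}&\text{otherwise,}\end{cases}
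\qquad\text{so that}\qquad t_f=\prod_{e\ls_pf}y_e.
\end{equation}

Let $\E_Y$ be the fiber of $X_\Gamma$ over the origin. By \eqref{eq:chart}, its ideal in $U_p$ is generated by the $y_r$ with $r$ minimal, so
\[
\E_Y\cap U_p=\Spec\bC[y_f\mid f\text{ not minimal}].
\]
The divisor $y_r=0$ corresponds to the indicator vector of the block of $E$ containing $r$. Thus $\E_Y$ is the orbit closure attached to the cone spanned by the indicator vectors of the blocks of $E$. In particular, it is a smooth irreducible toric variety.

\begin{Thm}\label{thm:blowup}
The iterated blowup $W_0$ of Section \ref{sub:maino} is isomorphic to $X_\Gamma$ over $\bA^E$.
\end{Thm}
\begin{proof}
A \emph{$k$-run} is a partial run of Definition \ref{def:enriched} which selects single edges, treats only blocks with more than $k$ edges, and stops when no such block is left. Given a $k$-run, let $A$ be the set of remaining edges. Let $f^-$ be the last edge other than $f$ selected in a block containing $f$, if there is one. We show, by descending induction on $k$, that $W_k$ is covered by affine spaces indexed by the $k$-runs, with coordinates $(y_f)_{f\in E}$ such that:
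\begin{enumerate}[label=(\alph*)]
\item $y_f=t_f/t_{f^-}$, or $y_f=t_f$ if $f^-$ does not exist;
\item if $D$ is relevant and $|D|\leq k$, then the preimage of $O_D$ is empty when $D\not\subset A$, and otherwise it is the locus where exactly the $y_f$ with $f\in D$ vanish.
\end{enumerate}

For $k=n$ there is only the empty run, and the claim is clear. Consider a chart of $W_k$, with $k\geq1$. The blocks of $A$ have at most $k$ edges, so a relevant subset of $A$ with $k$ edges is a block. By (b), the center of the next blowup is the union of the subspaces $\{y_f=0\text{ for }f\in D\}$, over the blocks $D$ of $A$ with $k$ edges. These involve disjoint sets of variables, so the ideal of the union is the product of their ideals. Hence we are blowing up the origin in each of the factors $\bA^D$ of the chart.

A standard chart of this blowup is obtained by selecting an edge $e$ in each such $D$, and replacing $y_f$ with $y_f/y_e$ for $f\in D\setminus\{e\}$. These selections are exactly the ways of extending the $k$-run to a $(k-1)$-run. All edges of $D$ had the same denominator in (a), so $y_f/y_e=t_f/t_e$, and (a) still holds. Where a selected coordinate $y_e$ vanishes, at least $k$ of the old coordinates vanish. So such a point does not lie over $O_{D'}$ for any relevant $D'$ with $|D'|<k$. At all other points, each old coordinate vanishes if and only if the new one does. Thus (b) still holds.

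The $0$-runs give all the generic enriched structures, and by (a) their charts are the $U_p$. So $W_0$ and $X_\Gamma$ are covered by the same charts, compatibly with their common dense torus. Both are integral and separated, so these identifications glue to an isomorphism.
\end{proof}

\begin{Cor}\label{cor:fiber}
The fiber over $0$ of the Main\`o blowup of $\V_Y$ is $\E_Y$. If $\Aut(Y)$ is trivial, this is also the fiber of $\ol\E_g\to\ol\M_g$ over $[Y]$.
\end{Cor}
\begin{proof}
By Section \ref{sub:maino}, these fibers are the fiber of $W_0\to\bA^E$ over the origin.
\end{proof}

The same charts give the description of $\E_Y$ as a blowup of projective space in \cite{AP}.

\begin{Cor}
Let $\Gamma$ be biconnected, with $E\neq\emptyset$. Then $\E_Y$ is obtained from $\bP(\bC^E)$ by blowing up, in order of increasing dimension, the strict transforms of the subspaces $\{t_e=0\text{ for }e\in D\}$, where $D\subsetneq E$ is relevant.
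\end{Cor}
\begin{proof}
Here $W_{n-1}$ is the blowup of the origin, and the fiber over the origin is $\bP(\bC^E)$. The chart in which $r$ is selected is the product of the line with coordinate $y_r$ and the chart $t_r\neq0$ of $\bP(\bC^E)$. By (b), the later centers are the products of this line with the stated strict transforms. Now restrict to $y_r=0$.
\end{proof}

We turn to the equations. Give $\bP(\bC^B)$ homogeneous coordinates $(x^B_e)_{e\in B}$. Let $Z\subset\prod_B\bP(\bC^B)$ be the closed subscheme defined by
\begin{equation}\label{eq:quadric}
x_e^{B}x_f^{B'}=x_f^{B}x_e^{B'}
\end{equation}
for all bonds $B,B'$ and all $e,f\in B\cap B'$, and by
\begin{equation}\label{eq:cubic}
x_e^{B_1}x_f^{B_3}x_h^{B_2}=x_f^{B_1}x_h^{B_3}x_e^{B_2}
\end{equation}
for all triangles $(B_1,B_2,B_3)$ and all $e\in B_1\cap B_2$, $f\in B_1\cap B_3$, $h\in B_2\cap B_3$.

Fix a point $z\in Z$, and represent each $x^B$ by a vector with entries in the local ring $\mathcal O_{Z,z}$, at least one of which is a unit. Then an entry of $x^B$ which divides all the others is a unit. We say that $e$ \emph{dominates} $f$ at $z$ if $e=f$, or if $x^B_e$ is a unit for some bond $B$ containing $e$ and $f$. We put $u(e,f):=1$ in the first case and $u(e,f):=x^B_f/x^B_e$ in the second. If $e$ dominates $f$, then \eqref{eq:quadric} gives
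\begin{equation}\label{eq:ratio}
x_f^{B'}=u(e,f)\,x_e^{B'}\qquad\text{for every bond $B'$ containing $e$ and $f$}.
\end{equation}
In particular, $u(e,f)$ does not depend on the choice of $B$.

\begin{Lem}\label{lem:chain}
If $e$ dominates $f$ and $f$ dominates $h$, then $e$ dominates $h$, and
\[
u(e,h)=u(e,f)\,u(f,h).
\]
\end{Lem}
\begin{proof}
We may assume that $e\neq f$ and $f\neq h$. Choose bonds $C\supset\{e,f\}$ and $B\supset\{f,h\}$ such that $x^C_e$ and $x^B_f$ are units. Then $e$ dominates every edge of $C$, and $f$ dominates every edge of $B$. Call a bond $B'\subset B\cup C$ \emph{good} if it contains $e$ and
\begin{equation}\label{eq:good}
x_a^{B'}=u(e,f)\,u(f,a)\,x_e^{B'}\qquad\text{for all }a\in B'\cap B.
\end{equation}
If $B'$ is good, then $x_e^{B'}$ divides every entry $x_a^{B'}$, by \eqref{eq:good} for $a\in B$ and by \eqref{eq:ratio} for $a\in C$. So $x_e^{B'}$ is a unit. It therefore suffices to find a good bond containing $h$.

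Any bond $B'\subset B\cup C$ containing both $e$ and $f$ is good, by two applications of \eqref{eq:ratio}. If $e\in B$, then $B$ is such a bond, and we are done. Otherwise, take the triangle $(B_1,B_2,B)$ of Lemma \ref{lem:triangle}. The bond $B_1$ contains $e$ and $f$, so it is good and $x_e^{B_1}$ is a unit. For $a\in B_2\cap B$, Equation \eqref{eq:cubic} now gives
\[
x_a^{B_2}=\frac{x_f^{B_1}}{x_e^{B_1}}\cdot\frac{x_a^B}{x_f^B}\cdot x_e^{B_2},
\]
so $B_2$ is good as well. Since $h\in B\subset B_1\cup B_2$, the lemma follows.
\end{proof}

Let $p$ be generic. By Lemma \ref{lem:least}, each bond $B$ has a least edge $b=b(B)$. By \eqref{eq:chart}, for $f\in B$ the function
\begin{equation}\label{eq:monomial}
t_f/t_b=\prod_{b<_pe\ls_pf}y_e
\end{equation}
is regular on $U_p$. Hence the formulas $x^B=[t_f]_{f\in B}$ define a morphism $X_\Gamma\to\prod_B\bP(\bC^B)$. It factors through $Z$, because \eqref{eq:quadric} and \eqref{eq:cubic} hold on the dense torus. Let $\rho\colon\E_Y\to Z$ be its restriction.

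\begin{Thm}\label{thm:equations}
The morphism $\rho\colon\E_Y\to Z$ is an isomorphism of schemes.
\end{Thm}
\begin{proof}
For $p$ generic, let $Z_p\subset Z$ be the affine open subscheme where $x^B_{b(B)}\neq0$ for all $B$. Its ring is generated by the ratios $x^B_f/x^B_{b(B)}$, and $\rho$ maps $\E_Y\cap U_p$ to $Z_p$.

We first show that the $Z_p$ cover $Z$. Fix $z\in Z$. Two distinct edges of a relevant set $D$ lie in a bond contained in $D$, so some edge of $D$ dominates both. Domination is transitive by Lemma \ref{lem:chain}, so some edge of $D$ dominates all of $D$. Select such an edge at each step of Definition \ref{def:enriched}. For the resulting $p$, the least edge $b$ of a bond $B$ dominates all of $B$. By \eqref{eq:ratio}, the entry $x^B_b$ is a unit. Thus $z\in Z_p$.

Next we show that $\E_Y\cap U_p\to Z_p$ is an isomorphism for every generic $p$. Let $f$ be an edge which is not minimal. Since $D_{f^-}$ is relevant, there is a bond $B_f$ with $\{f^-,f\}\subset B_f\subset D_{f^-}$. Its least edge is $f^-$. Hence
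\[
\eta_f:=x_f^{B_f}/x_{f^-}^{B_f}
\]
is regular on $Z_p$, and $\rho^*\eta_f=y_f$. At every point of $Z_p$, the edge $f^-$ dominates $f$ and $u(f^-,f)=\eta_f$. Now let $B$ be a bond with least edge $b$, and let $f\in B$. Applying Lemma \ref{lem:chain} along the path from $b$ to $f$ in the forest gives
\[
x_f^B/x_b^B=\prod_{b<_pe\ls_pf}\eta_e
\]
in every local ring of $Z_p$, and hence on $Z_p$. So the ring homomorphism $\mathcal O(\E_Y\cap U_p)\to\mathcal O(Z_p)$ defined by $y_f\mapsto\eta_f$ is surjective. It has $\rho^*$ as a left inverse, so both are isomorphisms.

Finally, $\E_Y\cap U_p$ is open in $\rho^{-1}(Z_p)$. It is also closed there, being the image of a section of the separated morphism $\rho^{-1}(Z_p)\to Z_p$. Since $\E_Y$ is irreducible, the two coincide. Thus $\rho$ is an isomorphism over each $Z_p$.
\end{proof}

\begin{Cor}\label{cor:image}
Assume that $E\neq\emptyset$. The closure of the image of the rational map $\bP(\bC^E)\dashrightarrow\prod_B\bP(\bC^B)$ is $Z\cong\E_Y$. If $\Gamma$ is biconnected, the map is birational onto $Z$.
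\end{Cor}
\begin{proof}
Fix a generic $p$. The formulas $y_f=t_f/t_{f^-}$, for $f$ not minimal, define a surjection $\psi$ from the torus of $\bP(\bC^E)$ to the torus of $\E_Y\cap U_p$. By \eqref{eq:monomial}, the rational map in the statement is $\rho\circ\psi$. If $\Gamma$ is biconnected, then $p$ has a single minimal edge, and $\psi$ is an isomorphism.
\end{proof}

\section{Final remarks}\label{sec:final}

Proposition \ref{prop:fan} and Theorem \ref{thm:blowup} use nothing about relevant sets except (G3), which is a form of the axioms of a building set. Bonds and triangles are needed only for the equations. There, the quadrics make the ratios $u(e,f)$ well defined, and the cubics are used once, to make them multiplicative.

The proof of Theorem \ref{thm:equations} also locates a given solution in the fan. To find a chart containing it, run Definition \ref{def:enriched} and select a dominating edge of each block. This is the algebraic counterpart of the rule in Proposition \ref{prop:fan}, which locates a tropical curve by selecting the shortest edges of each block.

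\end{document}
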